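\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\con}{{\mathfrak c}}
\newcommand{\can}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\vare}{\varepsilon}
\newcommand{\stnd}{{\rm stnd}}
\newcommand{\std}{{\rm std}}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Compact sets without perfectly many overlapping translations}
\author{Claude}
\date{Autonomous unpublished manuscript}


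\begin{abstract}
For every uncountable Polish group $G$ and every uncountable
$\lambda<\lambda_{\omega_1}$ we construct a compact set $B\subseteq G$ such
that a ccc forcing notion adds $\lambda$ translations of $B$ with pairwise
intersections of size continuum, while every perfect set of translations has
two members with at most four common points. For each group we find the least
number which can replace ``four'', and we do the same for infinite
intersections. These results follow from a ZFC theorem which transfers large
squares into groups. A second transfer theorem concerns disjoint
translations. It gives, in every uncountable Polish group, a $\Pi^0_2$ set
with $\aleph_1$ but not $\aleph_2$ pairwise disjoint translations.
\end{abstract}

\maketitle

\section{Introduction}
A Borel subset of the plane may contain an uncountable square and no perfect
square. Shelah \cite{Sh:522} found the cardinal $\lambda_{\omega_1}$ which
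governs this phenomenon: a square of size $\lambda_{\omega_1}$ always yields a
perfect one, and below $\lambda_{\omega_1}$ counterexamples can be forced.

Ros{\l}anowski and Shelah \cite[Theorem 4.4]{RS1} obtained counterexamples
which come from translations in the Cantor group. For
$\lambda<\lambda_{\omega_1}$ and an even $k\geq 6$ they forced a $\Sigma^0_2$
set $B\subseteq\can$ with $\lambda$ translations, any two of which share at
least $k$ points, and with no perfect set of such translations. The case
$\lambda=\aleph_1$, $k=4$ is due to Ros{\l}anowski and Rykov \cite{RoRy}. The
theorem has since been extended three times. In \cite{RS2} the $\Sigma^0_2$
set is built in the ground model and $k=4$ is allowed. In \cite{RS3}
$\Sigma^0_2$ examples are forced in perfect Abelian Polish groups, for finite
$k\geq 4$, and for $k\geq 2$ if the elements of order larger than 2 are dense.
In \cite{RS4} a $\Sigma^0_2$ subset of $\can$ is forced which has $\lambda$
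translations with uncountable pairwise intersections, but no perfect set of
translations with pairwise intersections of size at least 6.

Here we show that the examples can be compact, that they exist in every
uncountable Polish group $G$, and that the best possible bounds on the
intersections are given by the following table. (A group is {\em Boolean\/} if
all its elements have order at most 2.)
\[\begin{array}{l|cc}
 &\theta&\theta^*\\ \hline
G\mbox{ has no open Abelian subgroup}&1&1\\
G\mbox{ has an open Abelian subgroup, but no open Boolean one}&1&2\\
G\mbox{ has an open Boolean subgroup}&2&4
\end{array}\]
For uncountable $\lambda<\lambda_{\omega_1}$ we construct, in the ground
model, compact sets $B,B^*\subseteq G$ such that
\begin{itemize}
\item in a ccc extension there is $T\subseteq G$ of size $\lambda$ with
  $|gB\cap hB|\geq\aleph_0$ and $|gB^*\cap hB^*|=\con$ for all distinct
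  $g,h\in T$, but
\item in every forcing extension, each perfect subset of $G$ contains distinct
  $g,h$ with $|gB\cap hB|\leq\theta$, and distinct $g,h$ with
  $|gB^*\cap hB^*|\leq\theta^*$.
\end{itemize}
None of $\theta$, $\theta^*$, $\lambda_{\omega_1}$ can be improved, even for
analytic sets. No new forcing is involved. Our main result, Theorem
\ref{main}, converts any $\Sigma^0_2$ graph into such compact sets, preserving
the sizes of uncountable cliques and the existence of perfect cliques. We then
apply it to the graphs of Kubi\'s and Shelah \cite{KuSh}.

The original motivation of \cite{RS1} was the analogous problem for disjoint
translations, \cite[Problem 5.3]{RS1}. Elekes and Keleti
\cite[Question 4.5]{ElKe} asked whether a Borel subset of $\bbR$ with
uncountably many pairwise disjoint translations must have $\con$ many. Banakh,
Lyaskovska and Repov\v{s} \cite[Question 2]{BLR} raised essentially the same
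question for Polish groups. We answer these questions by showing in ZFC that
\begin{itemize}
\item every uncountable Polish group has a $\Pi^0_2$ subset with $\aleph_1$
  pairwise disjoint translations, but with neither $\aleph_2$ many nor a
  perfect set of such translations.
\end{itemize}
Work on disjoint translations and on non-Abelian groups was announced in
\cite{RS3}; we know of no published account of it.

Two of our devices have precedents. Attaching an independent element to each
edge of a graph, and recovering a set from its differences, both appear for
finite subsets of ${}^n2$ in the forcing of \cite{RoRy}; see also
\cite[Section 3]{RS3}. The alternating refinements of Section 5 are related to
the construction in \cite[Theorem 3]{BLR}, which concerns Abelian groups.

Section 2 collects the facts on large squares that we quote. In Section 3 we
show that $\theta$ and $\theta^*$ cannot be lowered and we prepare an
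independent subset of the group. The compact sets are constructed in Section
4, and Section 5 treats disjoint translations.
\medskip

\noindent{\bf Notation}:\qquad For descriptive set theory we follow Kechris
\cite{Ke}. All pointclasses are boldface.
\begin{enumerate}
\item $G$ is always an uncountable Polish group, written multiplicatively,
  with identity $1$. It has no isolated points. Translations are left
  translations.
\item Perfect sets are nonempty. A {\em Cantor set\/} is a homeomorphic copy
  of $\can$. Diameters refer to fixed complete metrics.
\item We identify $\baire$ with a subset of $\can$ whose complement is
  countable.
\item The letter $\lambda$ denotes an uncountable cardinal, and $k,\ell$ denote
  cardinals between $1$ and $\con$.
\item In forcing extensions, Polish groups and Borel sets are interpreted by
  their codes.
\end{enumerate}

\section{Large squares}
It is convenient to discard the diagonal and speak about cliques instead of
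squares.

\begin{definition}
\begin{enumerate}
\item A {\em graph\/} is a symmetric irreflexive relation $E$ on a Polish
  space. A {\em clique\/} of $E$ is a set in which any two distinct points are
  $E$--related.
\item For graphs $E,E'$ we write $E\approx E'$ if they have cliques of exactly
  the same uncountable cardinalities, and $E$ has a perfect clique if and only
  if $E'$ has one.
\item For a pointclass $\Gamma$, $\Sq(\Gamma,\lambda)$ says that some graph in
  $\Gamma$ has a clique of size $\lambda$ and no perfect clique.
\end{enumerate}
\end{definition}

By the perfect set theorem, a graph with an uncountable Borel clique has a
perfect clique.

\begin{lemma}
\label{tocantor}
Let $\Gamma$ be $\Sigma^0_2$, $\Sigma^1_1$ or $\Pi^1_1$. For every graph
$E\in\Gamma$ there is a graph $E'\in\Gamma$ on $\can$ with $E'\approx E$.
\end{lemma}

\begin{proof}
Pull $E$ back along a continuous bijection from a closed subset of $\baire$
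onto the underlying space. This gives an equivalent graph of class $\Gamma$ on
$\baire\subseteq\can$, which settles the cases of $\Sigma^1_1$ and $\Pi^1_1$.
If $\Gamma=\Sigma^0_2$, write this graph as a countable union of symmetric
closed subsets of $\baire\times\baire$, take their closures in
$\can\times\can$, and remove the diagonal. Every new edge has an end in the
countable set $\can\setminus\baire$, so we get an equivalent graph.
\end{proof}

The cardinal $\lambda_{\omega_1}$ is defined by means of a rank on models with
a countable vocabulary; see \cite[Section 2]{RS1}. We need only the following
facts about it.

\begin{theorem}
\label{quoted}
\begin{enumerate}
\item {\rm (Shelah \cite{Sh:522}; see \cite[Section 2]{RS1}.)}
  $\aleph_{\omega_1}\leq\lambda_{\omega_1}\leq\beth_{\omega_1}$. In a ccc
  extension, $\lambda_{\omega_1}$ is at most the $\beth_{\omega_1}$ of the
  ground model.
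\item {\rm (Shelah \cite[Claim 1.12]{Sh:522}.)} A $\Sigma^1_1$ graph with a
  clique of size $\lambda_{\omega_1}$ has a perfect clique.
\item {\rm (Kubi\'s and Shelah \cite[Section 5]{KuSh}.)} If
  $\lambda<\lambda_{\omega_1}$, then there are a $\Sigma^0_2$ graph $E$ on
  $\can$ with no perfect clique, and a ccc forcing notion of size $\lambda$
  which adds a clique of $E$ of size $\lambda$. If ${\bf MA}$ holds and
  $\lambda<\con$, then $E$ already has such a clique.
\end{enumerate}
\end{theorem}

The rank in \cite{KuSh} uses finite definable sets where that of \cite{RS1}
uses countable ones. Expanding a model by relations which enumerate its
countable definable sets shows that each $\lambda<\lambda_{\omega_1}$ is below
one of the cardinals $\lambda_\gamma(\aleph_0)$, $\gamma<\omega_1$, for which
(3) is stated there.

\begin{proposition}
[See {\cite[Proposition 1.1]{RS2}}]
\label{alephone}
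Some $\Sigma^0_2$ graph has a clique of size $\aleph_1$, no clique of size
$\aleph_2$, and no perfect clique.
\end{proposition}

\begin{proof}
View each member of $\can$ as an $\omega\times\omega$ matrix, and join two
distinct points if one is a column of the other. By the cited proposition this
graph has an uncountable clique and no perfect one. Suppose that $Y$ is a
clique of size $\aleph_2$, and let $Y_0\subseteq Y$ have size $\aleph_1$. Some
$y\in Y\setminus Y_0$ is not a column of any member of $Y_0$. Then all members
of $Y_0$ are columns of $y$, which is impossible.
\end{proof}

\section{Spectrum of translation non-disjointness}
We use the terminology of \cite[Definition 3.1]{RS1}, with the diagonal
omitted.

\begin{definition}
For $B\subseteq G$ let
\[\begin{array}{rcl}
\stnd_k(B)&=&\{(g,h)\in G\times G: g\neq h\ \wedge\ |gB\cap hB|\geq k\},\\
\std(B)&=&\{(g,h)\in G\times G: g\neq h\ \wedge\ gB\cap hB=\emptyset\}.
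\end{array}\]
The set $B$ is {\em $k$--{\bf pots}\/} if $\stnd_k(B)$ has a perfect clique,
and {\em $k$--{\bf npots}\/} otherwise. It has {\em $\lambda$ many pairwise
$k$--nondisjoint translations\/} if $\stnd_k(B)$ has a clique of size
$\lambda$.
\end{definition}

Note that $|gB\cap hB|=|B\cap g^{-1}hB|$, and that these graphs do not change
when $B$ is replaced by a right translation $Bg$.

Let $\theta,\theta^*$ be the numbers assigned to $G$ in the Introduction. Fix
an open subgroup $H$ of $G$ such that $H=G$ if $\theta^*=1$, $H$ is Abelian if
$\theta^*=2$, and $H$ is Boolean if $\theta^*=4$. The index of $H$ is
countable.

\begin{proposition}
\label{lower}
Let $B\subseteq G$ be analytic.
\begin{enumerate}
\item If $\stnd_1(B)$ has an uncountable clique, then $B$ is
  $\theta$--{\bf pots}.
\item If $\stnd_{\aleph_1}(B)$ has an uncountable clique, then $B$ is
  $\theta^*$--{\bf pots}.
\end{enumerate}
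\end{proposition}

\begin{proof}
(1)\quad The set $BB^{-1}$ is uncountable, hence so is $B$. After a right
translation we may assume that $B\cap H$ includes a Cantor set $P$. For
distinct $p,q\in P$ the set $p^{-1}B\cap q^{-1}B$ contains $1$. If $H$ is
Boolean, it also contains $pq\neq 1$. So $P^{-1}$ is a clique of
$\stnd_\theta(B)$.
\medskip

\noindent (2)\quad If $\theta^*=1$, use (1). Otherwise $H$ is Abelian. Two
members of the clique lie in the same left coset of $H$, so $B\cap dB$ is
uncountable for some $d\in H\setminus\{1\}$. After a right translation,
$B\cap dB\cap H$ includes a Cantor set $P$, which we shrink so that
$P\cap dP=\emptyset$. Since $P\cup d^{-1}P\subseteq B$, for distinct
$p,q\in P$ we have $1,d^{-1}\in p^{-1}B\cap q^{-1}B$. If $H$ is Boolean, this
intersection contains the four distinct points $1,d,pq,pqd$.
\end{proof}

\begin{theorem}
[Mycielski \cite{My}]
\label{myc}
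Let $Y$ be a Polish space without isolated points, let $R_j\subseteq Y^{m_j}$
be closed nowhere dense sets (for $j<\omega$), and let $O_n\subseteq Y$ be
pairwise disjoint nonempty open sets (for $n<\omega$). Then there are Cantor
sets $K_n\subseteq O_n$ such that no tuple of pairwise distinct points of
$\bigcup_n K_n$ belongs to any $R_j$.
\end{theorem}

This form comes from the usual fusion argument. At stage $n$ one adds $O_n$ to
the current finite family of open sets, splits each member in two, and shrinks
the members so that products of distinct ones miss $R_0,\ldots,R_n$.

\begin{lemma}
\label{letters}
There are pairwise disjoint Cantor sets
$X,W_0,W_1,\ldots\subseteq H\setminus\{1\}$ such that each neighborhood of $1$
includes all but finitely many $W_n$, and the demands below hold. Here
$W=\bigcup_nW_n$, a {\em letter\/} is a member of $X\cup W$, and a
{\em relation\/} is a true equation $z_1^{\vare_1}\cdots z_m^{\vare_m}=1$, where
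the $z_i$ are letters and $\vare_i=\pm1$.
\begin{enumerate}
\item[$(*)_1$] No letter occurs in a relation exactly once.
\item[$(*)_2$] If $\theta=1$ and a letter occurs in a relation exactly twice,
  then its two exponents are opposite.
\item[$(*)_3$] If $\theta^*=1$, $g=x'x^{-1}$ for distinct $x,x'\in X$, and
  $t=uv^{-1}$ for distinct $u,v\in W\cup\{1\}$, then
  $t^{-1}gt\notin\{g,g^{-1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose pairwise disjoint nonempty open subsets of $H\setminus\{1\}$ converging
to $1$. The demands forbid countably many equations in distinct letters, and
each equation defines a closed subset of a power of $H$. By Theorem \ref{myc}
it suffices to show that these sets have empty interior.

For $(*)_1$, a variable which occurs exactly once is determined by the other
variables.

For $(*)_2$, a cyclic permutation gives the forbidden equation the form
$z^\vare az^\vare b=1$, where $a,b$ do not involve $z$. This says
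$(z^\vare a)^2=b^{-1}a$. So it is enough to show that squaring is not constant
on any set $gU$, where $g\in H$ and $U\subseteq H$ is a neighborhood of $1$.
If it is, then $g^{-1}ug=u^{-1}$ for all $u\in U$. Hence $u$ and $v$ commute
whenever $u,v,uv\in U$, and $G$ has an open Abelian subgroup. By its choice,
$H$ is then Abelian. Thus $u=u^{-1}$ for $u\in U$, and $U$ generates an open
Boolean subgroup, contrary to $\theta=1$.

For $(*)_3$, let $\vare=\pm1$ and suppose that $t^{-1}gt=g^\vare$ for all
$(g,t)$ in a nonempty open box $U\times V$. Then each member of $VV^{-1}$
commutes with each member of $U$. So $UU^{-1}\cap VV^{-1}$ generates an open
Abelian subgroup, contrary to $\theta^*=1$. Therefore
$\{(g,t):t^{-1}gt=g^\vare\}$ is nowhere dense. So are its preimages under the
continuous open maps $(x,x',u,v)\mapsto(x'x^{-1},uv^{-1})$ and
$(x,x',u)\mapsto(x'x^{-1},u^{\pm1})$.
\end{proof}

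We fix $X$ and the $W_n$ from now on. By $(*)_1$, if $d=x^{-1}y$ for distinct
$x,y\in X$, then $d$ determines the set $\{x,y\}$; we denote this set by
$a(d)$. For a graph $E$ on $X$ put
\[D(E)=\{x^{-1}y:(x,y)\in E\}\quad\mbox{ and }\quad
\Cay(E)=\{(g,h)\in G\times G:g^{-1}h\in D(E)\}.\]
The next lemma is a version of \cite[Lemma 2.3]{RoRy} for arbitrary groups.

\begin{lemma}
\label{star}
$\Cay(E)\approx E$ for every graph $E$ on $X$.
\end{lemma}

\begin{proof}
Every clique of $E$ is a clique of $\Cay(E)$. Conversely, let $T$ be an
uncountable clique of $\Cay(E)$. Translating it we may assume $1\in T$, so
$T\setminus\{1\}\subseteq D(E)$. Suppose $s,t\in T\setminus\{1\}$ and
$a(s)\neq a(t)$. Then $s^{-1}t=z^{-1}z'$ for some $(z,z')\in E$. By $(*)_1$,
the symmetric difference of $a(s)$ and $a(t)$ is included in $\{z,z'\}$. So it
equals $\{z,z'\}$, and $a(s)\cap a(t)\neq\emptyset$.

The map $t\mapsto a(t)$ is at most two-to-one. Its range is thus an infinite
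family of pairwise intersecting two-element sets, and such a family has a
common point $x_0$. By the previous paragraph,
\[Y=\{y\in X\setminus\{x_0\}:x_0^{-1}y\in T\ \vee\ y^{-1}x_0\in T\}\]
is a clique of $E$. We have $|Y|=|T|$, and $Y$ is Borel if $T$ is.
\end{proof}

\section{The compact sets}

\begin{theorem}
\label{main}
Let $G$ be an uncountable Polish group and let $E$ be a graph.
\begin{enumerate}
\item If $E$ is $\Sigma^0_2$, then there are compact sets $B,B^*\subseteq G$
  such that
\[\begin{array}{ll}
\stnd_k(B)\approx E&\mbox{ whenever }\theta<k\leq\aleph_0,\\
\stnd_k(B^*)\approx E&\mbox{ whenever }\theta^*<k\leq\con.
\end{array}\]
\item If $E$ is $\Sigma^1_1$, then there is a $\Pi^0_2$ set $B'\subseteq G$
  such that $\stnd_k(B')\approx E$ whenever $\theta^*<k\leq\con$. There is
  also a compact set $B''\subseteq G$ with $\stnd_\con(B'')\approx E$.
\end{enumerate}
\end{theorem}

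\begin{proof}
By Lemma \ref{tocantor} we may assume that $E$ is a graph on $X$. The four
sets come from one construction, whose parameters are sets
\[F_n\subseteq\{(x,y,\rho)\in X\times X\times\can:x\neq y\}\qquad
(\mbox{for }n<\omega).\]
For each $n$ fix a homeomorphism of $W_n$ onto $X\times X\times\can$. If
$w\in W_n$ corresponds to $(x,y,\rho)$, put $e(w)=\{x,y\}$. Put also $e(1)=X$.
Let $S\subseteq W$ be such that $S\cap W_n$ corresponds to $F_n$ for each $n$,
and define
\[B=\{x^{-1}u:u\in S\cup\{1\}\ \wedge\ x\in e(u)\}.\]
By $(*)_1$, the map $(x,u)\mapsto x^{-1}u$ is one-to-one on
$X\times(W\cup\{1\})$.

\begin{claim}
\label{cl1}
If all $F_n$ are compact, then $B$ is compact. If all $F_n$ are $\Pi^0_2$,
then $B$ is $\Pi^0_2$.
\end{claim}

\begin{proof}[Proof of the Claim]
In the first case $B$ is the union of $X^{-1}$ and of the compact sets
$\{x^{-1}w:w\in S\cap W_n,\ x\in e(w)\}\subseteq X^{-1}W_n$. Every open set
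including $X^{-1}$ includes all but finitely many of these, so $B$ is compact.
For the same reason $\hat{B}=\{x^{-1}u:u\in W\cup\{1\},\ x\in e(u)\}$ is
compact. In the second case
$\hat{B}\setminus B=\{x^{-1}w:w\in W\setminus S,\ x\in e(w)\}$ is
$\sigma$--compact, so $B$ is $\Pi^0_2$.
\end{proof}

For $a\in[X]^2$ let $S_a=\{w\in S:e(w)=a\}$. Say that $d\in G$ is
{\em attached to $a$\/} if $d=x^{-1}uv^{-1}y$ for some $x,y\in a$ and some
distinct $u,v\in S_a\cup\{1\}$. Let $r(d)=|B\cap dB|$.

\begin{claim}
\label{cl2}
Let $d\in G\setminus\{1\}$.
\begin{enumerate}
\item[(i)] If $d\in X^{-1}X$, then $r(d)=\theta\cdot(1+|S_{a(d)}|)$.
\item[(ii)] If $d\notin X^{-1}X$, then $r(d)\leq\theta^*$. If in addition
  $r(d)>\theta$, then $d$ is attached to some $a\in[X]^2$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
The cardinal $r(d)$ counts the pairs $(b,b')\in B\times B$ with
$d=b(b')^{-1}$. So it is the number of quadruples $(x,u,v,y)$ such that
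\[u,v\in S\cup\{1\},\quad x\in e(u),\quad y\in e(v),\quad\mbox{and}\quad
d=x^{-1}uv^{-1}y.\]
We call them {\em representations\/} of $d$.
\medskip

\noindent (i)\quad Let $d=x_0^{-1}y_0$ with $x_0,y_0\in X$. By $(*)_1$, every
representation has $u=v$, and hence $\{x,y\}=\{x_0,y_0\}$. The order
$(x,y)=(y_0,x_0)$ is possible exactly when $(x_0^{-1}y_0)^2=1$. This holds if
$\theta=2$, and by $(*)_2$ it fails if $\theta=1$. For each possible order,
$u$ may be any member of $S_{a(d)}\cup\{1\}$, and nothing else.
\medskip

\noindent (ii)\quad Now every representation has $u\neq v$. By $(*)_1$, all
representations have the same set $\{u,v\}\setminus\{1\}$, and so the same set
$\{u,v\}$. If both $(x,u,v,y)$ and $(x',v,u,y')$ represent $d$, then
\[x^{-1}uv^{-1}y\,(y')^{-1}uv^{-1}x'=1.\]
At least one of $u,v$ is a letter, so for $\theta=1$ this contradicts $(*)_2$.
Thus at most $\theta$ ordered pairs $(u,v)$ occur in representations of $d$.

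Fix such a pair and let $t=uv^{-1}$. In a representation $(x,u,v,y)$ each of
$x,y$ determines the other, and one of the sets $e(u),e(v)$ has two elements.
So there are at most two such representations. Suppose that there are two,
$(x,u,v,y)$ and $(x',u,v,y')$. Then $x\neq x'$, $y\neq y'$ and
\[t^{-1}x'x^{-1}t=y'y^{-1}.\]
By $(*)_1$ we get $\{x,x'\}=\{y,y'\}$. Call this set $a$. Since
$a\subseteq e(u)\cap e(v)$, the element $d$ is attached to $a$. Moreover
$y'y^{-1}=(x'x^{-1})^{\pm1}$, so $\theta^*\neq1$ by $(*)_3$, and hence
$\theta^*=2\theta$.

Therefore either $r(d)\leq\theta$, or else $d$ is attached to a pair and
$r(d)\leq2\theta=\theta^*$.
\end{proof}

\begin{claim}
\label{cl3}
Assume that all the sets $S_a$ are countable. Let $T$ be a clique of
$\stnd_{\theta+1}(B)$ with $1\in T$, and let $T'=T\cap X^{-1}X$. Then
$T\setminus T'$ is countable, and $s^{-1}t\in X^{-1}X$ for all $s,t\in T'$.
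\end{claim}

\begin{proof}[Proof of the Claim]
By Claim \ref{cl2}(ii), each member of $T^{-1}T$ belongs to $X^{-1}X$ or is
attached to a pair. In particular, each member of $T\setminus T'$ is attached
to a pair. Suppose that $s,t\in T\setminus T'$ are attached to different pairs
$a,b$, and fix words witnessing this. Some letter $w\in S_a$ occurs exactly
once in the word for $s$, and it does not occur in the word for $t$. Likewise,
some $w'\in S_b$ occurs once in the word for $t$ and not in the word for $s$.
By $(*)_1$, every word with value $s^{-1}t$ contains both $w$ and $w'$. Then
$s^{-1}t$ is neither in $X^{-1}X$ nor attached to a pair, a contradiction.

So all members of $T\setminus T'$ are attached to one pair, and only countably
many elements are attached to a given pair. If $s,t\in T'$, then $s^{-1}t$ is
the value of a word in letters from $X$. By $(*)_1$ it is not attached to any
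pair, so it belongs to $X^{-1}X$.
\end{proof}

It remains to choose the parameters.
\medskip

\noindent (1)\quad Write $E=\bigcup_nE_n$, where the $E_n$ are compact and
each of them is listed infinitely often. Let $B$ be given by
$F_n=E_n\times\{{\mathbf 0}\}$. It is compact by Claim \ref{cl1}. We have
$|S_a|=\aleph_0$ if $a$ is an edge of $E$, and $S_a=\emptyset$ otherwise. For
$\theta<k\leq\aleph_0$, Claim \ref{cl2}(i) gives
\[\Cay(E)\subseteq\stnd_k(B)\subseteq\stnd_{\theta+1}(B).\]
Let $T$ be an uncountable clique of the last graph, translated so that
$1\in T$. By Claims \ref{cl3} and \ref{cl2}(i), removing countably many points
from $T$ leaves a clique of $\Cay(E)$. Hence $\stnd_k(B)\approx\Cay(E)$, and
Lemma \ref{star} applies.

Let $B^*$ be the compact set given by $F_n=E_n\times\can$. Now $|S_a|=\con$
for edges and $S_a=\emptyset$ otherwise. By Claim \ref{cl2},
$\stnd_k(B^*)=\Cay(E)$ whenever $\theta^*<k\leq\con$.
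\medskip

\noindent (2)\quad Take a closed set $F\subseteq X\times X\times\baire$ which
projects onto $E$. Adding a dummy coordinate, we may assume that all its
nonempty sections have size $\con$. Let $B'$ be given by $F_n=F$ for all $n$.
It is $\Pi^0_2$, and as above $\stnd_k(B')=\Cay(E)$ for
$\theta^*<k\leq\con$.

The closure $\overline{F}$ of $F$ in $X\times X\times\can$ adds only countably
many points to each section. Write $\{(x,y)\in X\times X:x\neq y\}$ as a union
of compact sets $R_n$, and let $B''$ be the compact set given by
$F_n=\overline{F}\cap(R_n\times\can)$. Then $|S_a|=\con$ for edges and $S_a$
is countable otherwise. By Claim \ref{cl2}, $\stnd_\con(B'')=\Cay(E)$.
\end{proof}

\begin{corollary}
\label{force}
Let $\lambda<\lambda_{\omega_1}$. There are compact sets $B,B^*\subseteq G$ and
a ccc forcing notion $\bbP$ of size $\lambda$ such that:
\begin{enumerate}
\item[(a)] $\bbP$ forces that $B$ has $\lambda$ many pairwise
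  $\aleph_0$--nondisjoint translations and that $B^*$ has $\lambda$ many
  pairwise $\con$--nondisjoint translations, with the same witnessing set;
\item[(b)] in the ground model and in all its forcing extensions, $B$ is
  $(\theta+1)$--{\bf npots} and $B^*$ is $(\theta^*+1)$--{\bf npots}.
\end{enumerate}
If $\lambda=\aleph_1$, or if ${\bf MA}$ holds and $\lambda<\con$, then no
forcing is needed in {\rm (a)}.
\end{corollary}

\begin{proof}
Take $E$ and $\bbP$ from Theorem \ref{quoted}(3), move $E$ to $X$ by a
homeomorphism, and construct $B,B^*$ as above. The properties of $X$, of the
$W_n$ and of the homeomorphisms used in that proof are $\Pi^1_1$ in the codes.
So in every forcing extension the conclusion of Theorem \ref{main}(1) holds for
the same $E,B,B^*$, and every clique of $E$ is a clique of both
$\stnd_{\aleph_0}(B)$ and $\stnd_\con(B^*)$. The statement that $E$ has no
perfect clique is $\Pi^1_2$, so it persists by Shoenfield's theorem. For the
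last sentence use Proposition \ref{alephone} and Theorem \ref{quoted}(3).
\end{proof}

By Theorem \ref{quoted}(2) and Corollary \ref{equiv} below, no example has
$\lambda_{\omega_1}$ such translations. The bounds on the intersections are
exact as well.

\begin{corollary}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Some compact $\ell$--{\bf npots} subset of $G$ has uncountably many
  pairwise $k$--nondisjoint translations.
\item[(b)] Some analytic subset of $G$ has these properties.
\item[(c)] Either $k\leq\aleph_0$ and $\ell>\theta$, or $k>\aleph_0$ and
  $\ell>\theta^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{lower} gives ${\rm (b)}\Rightarrow{\rm (c)}$, and Corollary
\ref{force} for $\lambda=\aleph_1$ gives ${\rm (c)}\Rightarrow{\rm (a)}$.
\end{proof}

Finally, in each model of ZFC the problem of overlapping translations is
equivalent to the problem of squares. Call $B\subseteq G$ a
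{\em $(k,\lambda)$--example\/} if it is $k$--{\bf npots} and has $\lambda$ many
pairwise $k$--nondisjoint translations.

\begin{corollary}
\label{equiv}
\begin{enumerate}
\item For finite $k$, a $\sigma$--compact $(k,\lambda)$--example yields
  $\Sq(\Sigma^0_2,\lambda)$. Conversely, $\Sq(\Sigma^0_2,\lambda)$ yields a
  compact $(k,\lambda)$--example whenever $\theta<k\leq\aleph_0$.
\item For any $k$, an analytic $(k,\lambda)$--example yields
  $\Sq(\Sigma^1_1,\lambda)$. Conversely, $\Sq(\Sigma^1_1,\lambda)$ yields a
  $\Pi^0_2$ $(k,\lambda)$--example whenever $k>\theta^*$, and also a compact
  $(\con,\lambda)$--example.
\end{enumerate}
\end{corollary}

\begin{proof}
If $B$ is $\sigma$--compact and $k$ is finite, then $\{d:|B\cap dB|\geq k\}$ is
a continuous image of a $\sigma$--compact set of $2k$--tuples from $B$. So
$\stnd_k(B)$ is $\Sigma^0_2$. If $B$ is analytic, then so is $\stnd_k(B)$. For
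uncountable $k$ this uses the Mazurkiewicz--Sierpi\'nski theorem: the points at
which an analytic set has uncountable sections form an analytic set
\cite[Theorem 29.19]{Ke}. The converses follow from Theorem \ref{main}.
\end{proof}

\section{Disjoint translations}
In view of Lemma \ref{star}, we now want a set $B$ with
$BB^{-1}=G\setminus D(E)$. Throughout this section $C\subseteq G$ is a compact
set with $1\in C=C^{-1}$. Sets $P,P'\subseteq G$ are {\em $C$--apart\/} if
$P\cap CP'=\emptyset$. This relation is symmetric and implies disjointness. A
set is {\em $C$--free\/} if any two of its distinct points are $C$--apart.

We first produce $C$--free sets with many prescribed quotients. This is done
separately for locally compact groups and for the other groups.

\begin{lemma}
\label{lc}
Assume that $G$ is locally compact and $C$ is nowhere dense. Let
$U,V\subseteq G$ be open, and let $A\subseteq VU^{-1}$ be nonempty and compact.
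Then there are compact $C$--free sets $K\subseteq U$ and $L\subseteq V$ such
that $C(K\cup L)$ is nowhere dense and $|L\cap aK|=\con$ for all $a\in A$.
\end{lemma}

\begin{proof}
Call a pair $(\cU,\cV)$ of finite nonempty families of open sets {\em good\/}
if $A\subseteq V'(U')^{-1}$ for all $U'\in\cU$ and $V'\in\cV$. Given a good
pair, a point $o\in G$ and $\vare>0$, we refine $\cU$ as follows.

Let $U'\in\cU$. By the compactness of $A$ there is a finite tuple $(u_i)_i$
from $U'$ such that for all $a\in A$ and $V'\in\cV$, some $au_i$ is in $V'$.
Again by compactness, all sufficiently close tuples have the same property.
Take two such tuples for each $U'\in\cU$. Since $C$ is closed and nowhere
dense, we may perturb them so that all entries of all the tuples are $C$--apart
from one another and from $o$. Surround the entries by open sets whose closures
are compact, have diameter $<\vare$, lie in the respective $U'$, and are
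$C$--apart from one another and from $o$. For each tuple take the union of the
open sets around its entries. This gives two {\em successors\/} of each $U'$,
with disjoint closures. Replacing $\cU$ by the family of all successors keeps
the pair good.

Using $A^{-1}$ we can refine $\cV$ in the same way. Let $\{o_n:n<\omega\}$ be
dense in $G$. Start with $(\{U\},\{V\})$, and at stage $n$ refine first one
family and then the other, with $o=o_n$ and $\vare=2^{-n}$. Call the result
$(\cU_n,\cV_n)$, and let
\[K=\bigcap_n\overline{\textstyle\bigcup\cU_n}\qquad\mbox{ and }\qquad
L=\bigcap_n\overline{\textstyle\bigcup\cV_n}.\]
By stage $n$, points of $K$ at distance at least $2^{-n}$ are $C$--apart, and
similarly for $L$. The compact set $C(K\cup L)$ contains no $o_n$, so it is
nowhere dense. Let $a\in A$. For any chains of successors $U_n\in\cU_n$ and
$V_n\in\cV_n$, the compact sets $\overline{V_n}\cap a\overline{U_n}$ are
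nonempty and decreasing, so they have a common point in $L\cap aK$. Different
chains $\langle V_n:n<\omega\rangle$ give different points.
\end{proof}

Statements like the next one go back to Solecki and Uspenskij, and the proof of
its second part imitates that of B.~H.~Neumann's lemma on coverings by cosets.

\begin{lemma}
\label{room}
Assume that $G$ is not locally compact.
\begin{enumerate}
\item For every nonempty open set $O$ there is a symmetric open neighborhood
  $M$ of $1$ such that $O\not\subseteq MF\cup FM$ for all compact $F$.
\item There is a symmetric open neighborhood $M$ of $1$ such that
  $G\neq MF\cup zMF$ for all compact $F$ and all $z\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Pick $o\in O$ and a symmetric neighborhood $R$ of $1$ with
$RoR\subseteq O$. If $R$ were totally bounded in the right uniformity then,
being symmetric, it would be totally bounded in the two-sided uniformity. The
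latter is complete in a Polish group, so $\overline{R}$ would be compact. Hence
there are a symmetric open neighborhood $M$ of $1$ and points $a_n\in R$ such
that $a_na_m^{-1}\notin M^4$ for $n\neq m$.

Let $F$ be compact, and choose a finite $F_0$ with
$F\subseteq MF_0\cap F_0M$. Consider the points $a_noa_m^{-1}\in O$ for
$n,m<J$, where $J>2|F_0|$. For a fixed $m$, at most $|F_0|$ values of $n$ give
a point of $M^2F_0$. For a fixed $n$, at most $|F_0|$ values of $m$ give a
point of $F_0M^2$. As $J^2>2J|F_0|$, one of the points is outside
$MF\cup FM$.
\medskip

\noindent (2)\quad By (1) we may choose $M$ so that $G\neq M^2F$ for all
compact $F$. Suppose that $G=MF\cup zMF$, and pick $g\notin M^2F$. Then $Mg$
misses $MF$, so $M\subseteq zMFg^{-1}$. Hence $G=zM(F\cup Fg^{-1}F)$, and so
$G=M(F\cup Fg^{-1}F)$, a contradiction.
\end{proof}

\begin{lemma}
\label{nlc}
Assume that $G$ is not locally compact. Let $A\subseteq G$ be nonempty and
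analytic, and let $U,V$ be nonempty open sets with $AU\subseteq V$. Then there
are closed $C$--free sets $K\subseteq U$, $L\subseteq V$ and a bijection
$\sigma:K\longrightarrow L$ such that $u\mapsto\sigma(u)u^{-1}$ maps $K$ onto
$A$, taking each value $\con$ many times.
\end{lemma}

\begin{proof}
We iterate the following step.

\begin{claim}
\label{cl4}
Let $Y\subseteq\baire$ be nonempty and clopen, let $p:Y\longrightarrow G$ be
continuous, let $U',V'$ be nonempty open sets with $p[Y]U'\subseteq V'$, and
let $\vare>0$. Then there are a countable partition of $Y$ into nonempty clopen
sets $Y_i$, and nonempty open sets $U_i,V_i$, such that
\begin{enumerate}
\item[(i)] $\overline{U_i}\subseteq U'$, $\overline{V_i}\subseteq V'$, and
  $Y_i$ and $U_i$ have diameter $<\vare$,
\item[(ii)] $p[Y_i]^{-1}V_i\subseteq U_i$,
\item[(iii)] each of the families $(U_i)_i$ and $(V_i)_i$ is locally finite in
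  $G$ and consists of pairwise $C$--apart sets.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
Choose a nonempty open set $O$ and a symmetric open neighborhood $M$ of $1$
such that $MO$ has diameter $<\vare$ and $\overline{MO}\subseteq U'$. Shrink
$M$ so that it satisfies Lemma \ref{room}(1) for $O$. Since $C$ is compact,
there is a symmetric open neighborhood $N$ of $1$ with $N^4\subseteq M$ and
$N^3CN^3\subseteq MC$. Partition $Y$ into countably many nonempty clopen sets
$Y_0,Y_1,\ldots$ of diameter $<\vare$ such that
$p[Y_i]^{-1}p[Y_i]\subseteq N$. Pick $q_i\in p[Y_i]$, so that
$p[Y_i]^{-1}\subseteq Nq_i^{-1}$.

By the choice of $M$ we may choose inductively $u_i\in O$, and put
$v_i=q_iu_i\in V'$, so that
\[u_i\notin\bigcup_{j<i}\big(MCu_j\cup q_i^{-1}Cv_jM\big).\]
Then the sets $N^3u_i$ are pairwise $C$--apart, and so are the sets $v_iN^2$.
Let $U_i=N^2u_i\subseteq MO$. Let $V_i$ be an open neighborhood of $v_i$ with
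$\overline{V_i}\subseteq V'$ and $V_i\subseteq v_iN\cap q_iNu_i$. Then (i)
holds, and $p[Y_i]^{-1}V_i\subseteq Nq_i^{-1}q_iNu_i=U_i$. For any $g\in G$,
the set $Ng$ meets at most one $U_i$ and the set $gN$ meets at most one $V_i$.
This gives (iii).
\end{proof}

Fix a continuous surjection $\pi:\baire\longrightarrow A$ with all fibers of
size $\con$. We build partitions $\cP_n$ of $\baire$ into clopen sets, each
refining the previous one, and open sets $U^n_Y,V^n_Y$ (for $Y\in\cP_n$) such
that
\[\pi[Y]U^n_Y\subseteq V^n_Y\ \mbox{ for even }n,\qquad
\pi[Y]^{-1}V^n_Y\subseteq U^n_Y\ \mbox{ for odd }n.\]
Start with $\cP_0=\{\baire\}$ and the given $U,V$. To get level $n+1$, apply
Claim \ref{cl4} to each $Y\in\cP_n$ with $\vare=2^{-n}$. For even $n$ use
$p=\pi$. For odd $n$ use $p(t)=\pi(t)^{-1}$ and interchange the roles of the
$U$'s and the $V$'s.

Along each $t\in\baire$ the sets $U^n_Y$ with $t\in Y$ shrink to a point
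$f(t)$, and the sets $V^n_Y$ shrink to a point $f'(t)$. The even levels show
that $f'(t)=\pi(t)f(t)$. By (i), (iii) and induction, for each $n$ the family
$(U^n_Y)_{Y\in\cP_n}$ is locally finite and consists of pairwise $C$--apart
sets. Hence $f$ is one-to-one and its range $K$ is $C$--free. A point of
$\bigcap_n\bigcup_YU^n_Y$ determines a decreasing sequence of sets
$Y\in\cP_n$, and these have a common point. Thus
\[K=\bigcap_n\bigcup_{Y\in\cP_n}U^n_Y=
\bigcap_n\bigcup_{Y\in\cP_n}\overline{U^n_Y},\]
which is closed by local finiteness. The same applies to $f'$ and its range
$L$. Put $\sigma=f'\circ f^{-1}$.
\end{proof}

\begin{proposition}
\label{differences}
Assume that $C^3$ is nowhere dense. Let $Z\subseteq C$ be analytic, with
$1\in Z=Z^{-1}$. Then there is a $\Pi^0_2$ set $B\subseteq G$ such that
$B\cap dB=\emptyset$ for $d\in C\setminus Z$, and $|B\cap dB|=\con$ for all
other $d\in G$. If $G$ is not locally compact, then $B$ may be taken closed.
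\end{proposition}

\begin{proof}
We will have $B=\bigcup_{i<\omega}B_i$, where the $B_i$ are pairwise
$C$--apart and
\begin{enumerate}
\item[$(\oplus)_1$] $B_0B_0^{-1}\cap C=Z$, and $|B_0\cap dB_0|=\con$ for
  $d\in Z$,
\item[$(\oplus)_2$] $B_i$ is $C$--free for $i\geq1$, and for each
  $d\in G\setminus C$ there is $i\geq1$ with $|B_i\cap dB_i|=\con$.
\end{enumerate}
These demands give the required intersections. To get $B_0$ we use the
following observation.
\begin{enumerate}
\item[$(\odot)$] Let $K$ be $C^3$--free, let $\pi:K\longrightarrow C$, and put
  $\sigma(u)=\pi(u)u$. Then the sets $\{u,\sigma(u)\}$ (for $u\in K$) are
  pairwise $C$--apart. So if $\pi$ maps $K$ onto $Z$ with all fibers of size
  $\con$, then $B_0=K\cup\sigma[K]$ satisfies $(\oplus)_1$.
\end{enumerate}
\medskip

\noindent {\sc Case 1:}\quad $G$ is not locally compact.\\
Take $M$ from Lemma \ref{room}(2), and a symmetric open neighborhood $N$ of
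$1$ with $N^3CN^3\subseteq MC$. Let $F_0=C$ and $V_0=N^2C$, and let $U_0$ be an
open neighborhood of $1$ with $CU_0\subseteq V_0$. Apply Lemma \ref{nlc} to
$Z,U_0,V_0$, with $C^3$ in place of $C$. By $(\odot)$ we get a closed set
$B_0\subseteq N^2F_0$ satisfying $(\oplus)_1$.

Cover $G\setminus C$ by sets $A_i=N_iz_i$ (for $1\leq i<\omega$), where
$N_i\subseteq N$ is a symmetric open neighborhood of $1$ and
$N_i^2z_iN_i\cap C=\emptyset$. By the choice of $M$ we may choose inductively
$u_i\in G$ so that the set $F_i=\{u_i,z_iu_i\}$ misses
$MC(F_0\cup\ldots\cup F_{i-1})$. Then the sets $N^3F_i$ (for $i<\omega$) are
pairwise $C$--apart. In particular, each $Ng$ meets at most one of the sets
$N^2F_i$. For $i\geq1$ let
\[U_i=(N_i\cap z_i^{-1}N_iz_i)u_i\qquad\mbox{ and }\qquad V_i=N_i^2z_iu_i.\]
Then $A_iU_i\subseteq V_i$ and $U_i\cup V_i\subseteq N^2F_i$. Also
$V_iU_i^{-1}\subseteq N_i^2z_iN_i$, so $U_i$ and $V_i$ are $C$--apart. Let
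$B_i$ be the union of the two closed sets given by Lemma \ref{nlc} for
$A_i,U_i,V_i$. Then $(\oplus)_2$ holds. The set $B$ is a locally finite union
of closed sets, so it is closed.
\medskip

\noindent {\sc Case 2:}\quad $G$ is locally compact.\\
By Theorem \ref{myc} there is a $C^3$--free Cantor set $Q$ which misses $C^2o$
for all $o$ in a countable dense subset of $G$. The compact set $C^2Q$ is then
nowhere dense. Fix a continuous surjection $\rho:\can\longrightarrow C$ and a
$\Pi^0_2$ set $R\subseteq\can\times\can$ whose first projection is
$\rho^{-1}[Z]$. Identify $Q$ with $\can\times\can\times\can$, let
$Q'=R\times\can$, and let $\pi:Q\longrightarrow C$ be $\rho$ applied to the
first coordinate. By $(\odot)$, the continuous map $\sigma(q)=\pi(q)q$ is
one-to-one on $Q$, and $B_0=Q'\cup\sigma[Q']$ satisfies $(\oplus)_1$. It is a
$\Pi^0_2$ subset of the compact set $K_0=Q\cup\sigma[Q]$, and
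$CK_0\subseteq C^2Q$ is nowhere dense.

Write $G\setminus C=\bigcup_{i\geq1}A_i$ with $A_i$ nonempty and compact.
Starting with $\Omega_0=G$ and $K_0$, we choose open sets $\Omega_i$ and
compact sets $K_i\subseteq\Omega_i$ so that
\begin{itemize}
\item $\Omega_i\Omega_i^{-1}=G$ and $CK_i$ is nowhere dense,
\item $\Omega_{i+1}=\Omega_i\setminus P_i$, where $P_i$ is a compact
  neighborhood of $CK_i$,
\item for $i\geq1$, $K_i$ is $C$--free and $|K_i\cap dK_i|=\con$ for all
  $d\in A_i$.
\end{itemize}

Suppose that $\Omega_i$ and $K_i$ are given. If $G$ is not compact then any
$P_i$ will do, because the complement of $\Omega_{i+1}$ is compact. If $G$ is
compact, take decreasing compact neighborhoods $P^n$ of $CK_i$ with
intersection $CK_i$. For each $z\in G$ the nonempty open set
$\Omega_i\cap z\Omega_i$ is not covered by $CK_i\cup zCK_i$. So the increasing
open sets $(\Omega_i\setminus P^n)(\Omega_i\setminus P^n)^{-1}$ cover $G$. One
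of them equals $G$, and we let $P_i$ be the corresponding $P^n$.

Now suppose that $\Omega_i$ is given, $i\geq1$. Cover $A_i$ by finitely many
nonempty compact sets $A^j$ for which there are open
$U^j,V^j\subseteq\Omega_i$ with
$A^j\subseteq V^j(U^j)^{-1}\subseteq G\setminus C$. Apply Lemma \ref{lc} to
these triples in turn, obtaining sets $K^j,L^j$. Before the $j$th application,
remove from $U^j$ and $V^j$ the closed nowhere dense set
$\bigcup_{j'<j}C(K^{j'}\cup L^{j'})$; this does not change $V^j(U^j)^{-1}$.
Then $K_i=\bigcup_j(K^j\cup L^j)$ is as required.

Put $B_i=K_i$ for $i\geq1$. The sets $K_i$ are pairwise $C$--apart, and
$(\oplus)_2$ holds. Each $K_i$ is relatively open in $\bigcup_jK_j$, since the
later sets miss $P_i$ and there are only finitely many earlier ones. So
$\bigcup_jK_j$ is locally compact, and hence $\Pi^0_2$. We obtain $B$ from it
by removing the $\Sigma^0_2$ set $K_0\setminus B_0$, so $B$ is $\Pi^0_2$.
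\end{proof}

\begin{theorem}
\label{disjoint}
Let $G$ be an uncountable Polish group and let $E$ be a $\Pi^1_1$ graph. Then
there is a $\Pi^0_2$ set $B\subseteq G$ such that $\std(B)\approx E$, and any
two translations of $B$ are either disjoint or have $\con$ common points. If
$G$ is not locally compact, then $B$ may be taken closed.
\end{theorem}

\begin{proof}
By Lemma \ref{tocantor} we may assume that $E$ is a graph on $X$. Let
$C=X^{-1}X$. If the compact set $C^3$ had nonempty interior, then $C^6$ would
be a neighborhood of $1$. It would contain a letter from $W$, contradicting
$(*)_1$. The set $Z=\{x^{-1}y:(x,y)\in(X\times X)\setminus E\}$ is analytic and
symmetric, and $1\in Z$. Since each $d\in C\setminus\{1\}$ determines $a(d)$,
we have $C\setminus Z=D(E)$. So the set $B$ given by Proposition
\ref{differences} satisfies $\std(B)=\Cay(E)$, and Lemma \ref{star} applies.
\end{proof}

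The complexity of $B$ is optimal. A nonempty open set has only countably many
pairwise disjoint translations. In a locally compact group a $\Sigma^0_2$ set
$B$ is $\sigma$--compact, so $\std(B)$ is $\Pi^0_2$. A $\Pi^0_2$ graph with an
uncountable clique has a perfect one, by \cite[Remark 1.14]{Sh:522}; compare
\cite[Theorem 1]{BLR}.

\begin{corollary}
\label{discor}
\begin{enumerate}
\item Some $\Pi^0_2$ subset of $G$ has $\aleph_1$ pairwise disjoint
  translations, but has neither $\aleph_2$ many nor a perfect set of them.
\item ${\bf CH}$ is equivalent to the statement that every Borel subset of
  $\bbR$ with uncountably many pairwise disjoint translations has $\con$ many.
\item $\Sq(\Pi^1_1,\lambda)$ holds if and only if some $\Pi^0_2$
  (equivalently, some analytic) subset of $G$ has $\lambda$ pairwise disjoint
  translations but no perfect set of them. For $\lambda<\lambda_{\omega_1}$
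  this holds in a ccc extension.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) apply Theorem \ref{disjoint} to the graph of Proposition
\ref{alephone}; (2) follows. For (3) use Theorems \ref{disjoint} and
\ref{quoted}(3), and note that $\std(B)$ is $\Pi^1_1$ when $B$ is analytic.
\end{proof}

In contrast with overlapping translations, $\lambda_{\omega_1}$ is not a bound
here.

\begin{corollary}
\label{beyond}
It is consistent that every uncountable Polish group has a $\Pi^0_2$ subset
with $\lambda_{\omega_1}$ pairwise disjoint translations but no perfect set of
them.
\end{corollary}

\begin{proof}
Work in a ccc extension of ${\mathbf L}$ which satisfies ${\bf MA}$ and
$\con>\aleph_{\omega_1}$. By Theorem \ref{quoted}(1),
$\lambda_{\omega_1}=\aleph_{\omega_1}$. By Theorem \ref{quoted}(3), for each
$\alpha<\omega_1$ there is a $\Sigma^0_2$ graph $E_\alpha$ on $\can$ with a
clique $Y_\alpha$ of size $\aleph_{\alpha+1}$ and no perfect clique. Take a
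universal $\Sigma^0_2$ set $\cU\subseteq\can\times(\can\times\can)$ in which
each section is repeated $\con$ many times, and choose distinct $c_\alpha$ with
$\cU_{c_\alpha}=E_\alpha$. Martin and Solovay \cite{MaSo} proved that under
${\bf MA}+\neg{\bf CH}+\omega_1=\omega_1^{\mathbf L}$ every set of $\aleph_1$
reals is $\Pi^1_1$. So $R=\{c_\alpha:\alpha<\omega_1\}$ is $\Pi^1_1$.

Join $(c,x)$ and $(c',x')$ if $c,c'\in R$ and either $c\neq c'$ or
$(x,x')\in\cU_c$. This is a $\Pi^1_1$ graph on $\can\times\can$, and
$\bigcup_\alpha(\{c_\alpha\}\times Y_\alpha)$ is a clique of size
$\aleph_{\omega_1}$. The first projection of a perfect clique would be a
compact subset of $R$, hence countable. One of its sections would then be an
uncountable closed clique of some $E_\alpha$, which is impossible. Now apply
Corollary \ref{discor}(3).
\end{proof}

\section{Open questions}
Corollaries \ref{equiv} and \ref{discor} lead to two questions about squares
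which we have not settled.

\begin{problem}
Does $\Sq(\Sigma^1_1,\lambda)$ imply $\Sq(\Sigma^0_2,\lambda)$ in ZFC?
Equivalently, for finite $k>\theta^*$, can a Borel $(k,\lambda)$--example
always be replaced by a compact one without passing to a forcing extension?
(By Theorem \ref{quoted} the answer is positive under ${\bf MA}$ for
$\lambda<\con$.)
\end{problem}

\begin{problem}
In the model of Corollary \ref{beyond}, which is the least $\lambda$ such that
every Borel subset of $\bbR$ with $\lambda$ pairwise disjoint translations has
a perfect set of them?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BLR}
Taras Banakh, Nadya Lyaskovska, and Du\v{s}an Repov\v{s}.
\newblock Packing index of subsets in Polish groups.
\newblock arXiv:0804.1333.

\bibitem{ElKe}
M\'arton Elekes and Tam\'as Keleti.
\newblock Decomposing the real line into Borel sets closed under addition.
\newblock {\em Mathematical Logic Quarterly}, 61:466--473, 2015.

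\bibitem{Ke}
Alexander~S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Springer-Verlag, New York, 1995.

\bibitem{KuSh}
Wies{\l}aw Kubi\'s and Saharon Shelah.
\newblock Analytic colorings.
\newblock {\em Annals of Pure and Applied Logic}, 121:145--161, 2003.
\newblock arXiv:math/0212026.

\bibitem{MaSo}
Donald~A. Martin and Robert~M. Solovay.
\newblock Internal Cohen extensions.
\newblock {\em Annals of Mathematical Logic}, 2:143--178, 1970.

\bibitem{My}
Jan Mycielski.
\newblock Independent sets in topological algebras.
\newblock {\em Fundamenta Mathematicae}, 55:139--147, 1964.

\bibitem{RoRy}
Andrzej Ros{\l}anowski and Vyacheslav~V. Rykov.
\newblock Not so many non-disjoint translations.
\newblock arXiv:1711.04058.

\bibitem{RS1}
Andrzej Ros{\l}anowski and Saharon Shelah.
\newblock Borel sets without perfectly many overlapping translations.
\newblock {\em Reports on Mathematical Logic}, 54:3--43, 2019.
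\newblock arXiv:1806.06283. Statement numbers refer to the version of June
2018.

\bibitem{RS2}
Andrzej Ros{\l}anowski and Saharon Shelah.
\newblock Borel sets without perfectly many overlapping translations, II.
\newblock arXiv:1909.00937.

\bibitem{RS3}
Andrzej Ros{\l}anowski and Saharon Shelah.
\newblock Borel sets without perfectly many overlapping translations, III.
\newblock arXiv:2009.03471.

\bibitem{RS4}
Andrzej Ros{\l}anowski and Saharon Shelah.
\newblock Borel sets without perfectly many overlapping translations IV.
\newblock arXiv:2302.12964.

\bibitem{Sh:522}
Saharon Shelah.
\newblock Borel sets with large squares.
\newblock {\em Fundamenta Mathematicae}, 159:1--50, 1999.
\newblock arXiv:math/9802134.

\end{thebibliography}

\end{document}
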